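# Adjacency labels on hierarchical graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adjacency labeling scheme names the vertices of a graph so that two names alone reveal whether the vertices are adjacent. We consider graphs whose edges are organized along a tree and ask how many bits a name must spend on each level of that tree. Using heavy paths and factorization trees, we label graphs of module-width $k$ with $(k/2+O(\log k))\log n$ bits. We then show that the costs of different levels add up in every scheme, so the leading term is optimal. Hence clique-width $k$ requires $\Theta(k\log n)$ bits, and bounded twin-width does not guarantee labels of $(1+o(1))\log n$ bits. The same accounting shows that, for every $r$, graphs of functionality $O(r^4)$ require $\Omega(\log n\,(\log\log n)^r)$ bits. Bounded functionality therefore does not imply an implicit representation, which answers a question of Alecu, Atminas and Lozin.

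## 1 Introduction

This paper is about the length of adjacency labels, as introduced by Kannan, Naor and Rudich [18]. Every vertex of an $n$-vertex graph receives a label. A decoder that knows the graph class, but not the graph, has to decide adjacency from two labels. A class has an *implicit representation* if $O(\log n)$ bits per label suffice.

The standard lower bound is a counting argument. The labels determine the graph, so a class with $N$ graphs on the vertex set $\{1,\dots,n\}$ needs $(\log N)/n$ bits. The implicit graph conjecture stated that every hereditary class with $N=2^{O(n\log n)}$ has an implicit representation. Hatami and Hatami [17] refuted it with classes generated by a few randomly chosen graphs. For classes defined by structural parameters, two questions have, to our knowledge, remained open.

1. Do $(1+o(1))\log n$ bits suffice for every class of bounded twin-width? This was raised by Bonnet, Geniet, Kim, Thomassé and Watrigant [8]. It includes the case of bounded clique-width.
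2. Does every class of bounded functionality have an implicit representation? This was asked by Alecu, Atminas and Lozin [2]; see also [1].

In both cases there are too few graphs for counting to give a negative answer.

Alongside these questions we prove an upper bound, using an idea that Grienenberger and Ritzert [15] used for learning on trees. They cut a tree into heavy paths and place a factorization tree on each path. Its nodes hold summaries of bounded size, and a single example affects only few of them. We let the label of a vertex consist of its share of the summaries above it.

**Example 1.1.** Take the complete binary tree of depth $d$, whose nodes are the binary strings of length at most $d$. Give every inner node $y$ a Boolean $k\times k$ matrix $M_y$. The vertices of our graph are the $n=k2^d$ pairs $(\alpha,x)$ of a color $\alpha\in\{0,\dots,k-1\}$ and a leaf $x$. If $x$ starts with $y0$ and $x'$ starts with $y1$, then $(\alpha,x)$ and $(\beta,x')$ are adjacent exactly if $M_y[\alpha,\beta]=1$. There are no other edges.

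A vertex can store half of its row or column of $M_y$ for every ancestor $y$. This costs about $k/2$ bits per level.

The labels in this example are highly redundant. The whole graph is described by fewer than $k$ bits per vertex, yet each label has about $(k/2)\log n$ bits. We show that the redundancy cannot be avoided.

### 1.1 Our results

We first determine the label length for module-width, a parameter that is within a factor of two of clique-width.

**Theorem 1.2.** *Let $n\ge k\ge2$. The optimal label length for $n$-vertex graphs of module-width at most $k$ lies between*
$$\frac k2\left\lfloor\log\frac nk\right\rfloor\qquad\text{and}\qquad\Big(\frac k2+O(\log k)\Big)\log n .$$

**Corollary 1.3.** *For $k\ge2$ and $n\ge k^2$, the optimal label length for clique-width at most $k$ is $\Theta(k\log n)$. A graph that contains all $n$-vertex graphs of clique-width at most $6$ as induced subgraphs has $\Omega(n^{3/2})$ vertices.*

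Classes of bounded clique-width have bounded twin-width [9]. So the answer to the first question is negative, and it remains negative if $1+o(1)$ is replaced by any constant.

For the second question we build a hierarchy with an unbounded number of levels, each of which costs $\Omega(\log n)$ bits. This gives our main result.

**Theorem 1.4.** *For every integer $r\ge1$ there is a $c=O(r^4)$ such that the graphs of functionality at most $c$ require labels of length $\Omega_r(\log n\,(\log\log n)^r)$.*

The graphs of functionality at most $c$ form a hereditary class with $2^{O(n\log n)}$ members on $n$ vertices [3]. Thus the implicit graph conjecture already fails for an explicit class defined by a standard graph parameter. Our lower bounds put no computational restriction on the decoder.

### 1.2 Related work

Labels of length $(1+o(1))\log n$ exist for bounded treewidth [13] and, by a recent result, for every proper minor-closed class [12]. Labels of length $O(\log n)$ exist for bounded clique-width [11, 22] and for bounded twin-width [8]. For clique-width $k$, a bound of $O(k\log n)$ can be derived from the balanced decompositions of Courcelle and Kanté [10]. The new part of our upper bound is its leading constant.

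The lower bound of [17] was followed by a tight $\Theta(\log^2n)$ bound for monotone classes with $2^{O(n\log n)}$ graphs [7]. Both proofs select a few graphs from a pool that is too large to have short labels. Such a pool cannot have bounded functionality. The same authors as in [7] constructed, for every $s$, a class with only exponentially many unlabeled graphs that needs more than $s\log n$ bits [6]. Those classes have unbounded twin-width. A polynomial lower bound is known for bounded sd-degeneracy [5], but that parameter is not hereditary.

The closest predecessor of our lower bound method lies outside adjacency labeling. Gavoille, Peleg, Pérennes and Raz [14] bounded the length of distance labels in trees by treating a pair of labels as one label of a shallower instance. Peleg [20] proved a similar bound for labels that identify lowest common ancestors. Lemma 3.1 is an entropy version of this pairing idea. It allows dependent levels and partial information, and Theorem 1.4 needs both.

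Heavy paths go back to Harel and Tarjan [16], and their use in [15] builds on [4]. The cyclic division of a matrix between two labels follows Moon [19].

## 2 Preliminaries

Graphs are finite and simple, and logarithms have base two. We write $H$ for entropy, $I$ for mutual information, and $D_{<t}$ for $(D_1,\dots,D_{t-1})$. The induced subgraph $G[R]$ retains the names of its vertices.

### 2.1 Labeling model

A *scheme* for a family of graphs consists of a finite set $\Lambda$, a decoder $\delta\colon\Lambda^2\to\{0,1\}$, and a map $\lambda_G\colon V(G)\to\Lambda$ for every graph $G$ in the family. Distinct vertices $u,v$ must be adjacent exactly if $\delta(\lambda_G(u),\lambda_G(v))=1$. The *length* of the scheme is $\log|\Lambda|$. A graph on $N$ vertices that contains the whole family as induced subgraphs yields a scheme of length $\log N$.

The classes below are closed under adding isolated vertices. A lower bound for $n$ vertices therefore also holds for every larger number of vertices.

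### 2.2 Graph parameters

A *layout* of $G$ is a rooted binary tree whose leaves are the vertices of $G$. Let $V_z$ be the set of leaves below a node $z$. The layout has *width* at most $k$ if every $V_z$ splits into at most $k$ classes such that vertices in the same class have the same neighbors outside $V_z$. The *module-width* of $G$ is the least width of a layout. It is known [21] that
$$\text{module-width}\ \le\ \text{clique-width}\ \le\ 2\cdot\text{module-width}. \tag{1}$$

A vertex $u$ is a *function* of a set $U\not\ni u$ if there is a Boolean function that computes, for every vertex $v\notin U\cup\{u\}$, the adjacency of $v$ to $u$ from the adjacencies of $v$ to the members of $U$. A graph has *functionality* at most $c$ if every nonempty induced subgraph has a vertex that is, within this subgraph, a function of at most $c$ other vertices.

## 3 The costs of levels add up

Divide $V=\{0,\dots,n-1\}$ into intervals of length $b$. A residue class modulo $b$ contains one vertex from each interval. If all residue classes reveal the same information, then each of them has to store it separately. The next lemma shows that these costs accumulate over nested divisions.

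**Lemma 3.1.** *Let $b_1,\dots,b_L$ be positive integers with $b_1\mid n$ and $b_{t+1}\mid b_t$. Let $D_1,\dots,D_L$ be random variables with finite ranges and an arbitrary joint distribution, which together determine a graph $G$ on $V$. Suppose that*
$$I(D_t;G[R]\mid D_{<t})\ge h_t|R|$$
*for every $t$ and every residue class $R\subseteq V$ modulo $b_t$. Then every scheme for the possible values of $G$ has length at least $h_1+\dots+h_L$.*

*Proof.* Let $\lambda(R)$ be the tuple of labels that $\lambda_G$ assigns to $R$, in increasing order of the vertices. Let $\mathcal R_t$ be the set of residue classes modulo $b_t$. Put
$$A_t=\sum_{R\in\mathcal R_t}H(\lambda(R)\mid D_{<t}),\qquad A_{L+1}=0 .$$
Then $A_1\le n\log|\Lambda|$. The tuple $\lambda(R)$ determines $G[R]$, so every $R\in\mathcal R_t$ satisfies
$$H(\lambda(R)\mid D_{<t})=I(D_t;\lambda(R)\mid D_{<t})+H(\lambda(R)\mid D_{\le t})\ge h_t|R|+H(\lambda(R)\mid D_{\le t}).$$
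For $t<L$, the classes in $\mathcal R_{t+1}$ arise by grouping those in $\mathcal R_t$. Subadditivity of entropy gives
$$\sum_{R\in\mathcal R_t}H(\lambda(R)\mid D_{\le t})\ge A_{t+1},$$
and this is trivial for $t=L$. Hence $A_t\ge h_tn+A_{t+1}$. Summing over $t$ proves the lemma. ∎

## 4 Graphs of bounded clique-width

In this section we prove Theorem 1.2, starting with the upper bound. Fix an $n$-vertex graph $G$ and a layout of width at most $k$. The layout may have linear depth, so we cannot spend $k/2$ bits on each of its levels. We replace it by a shallow hierarchy in which every split can be paid for by the decrease in size.

### 4.1 From layouts to strings

At each inner node, call one child with the largest number of leaves *heavy* and the other child *light*. Following heavy children partitions the layout into *heavy paths*. A light child has at most half the leaves of its parent, so every vertex lies below at most $\log n$ light children.

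Let $z_1,\dots,z_m$ be a heavy path, listed from the top. Its *pieces* are
$$J_i=V_{z_i}\setminus V_{z_{i+1}}\quad(i<m),\qquad J_m=\{z_m\}.$$
For $i<m$, the piece $J_i$ is the leaf set of a light child. A *segment* is a nonempty substring $J_i\cdots J_j$, which we identify with the union of its pieces. Segments correspond to the dependent subtrees of [15].

**Lemma 4.1.** *Cut a segment into an upper part $U=J_i\cdots J_p$ and a lower part $W=J_{p+1}\cdots J_j$. There is a coloring $\beta\colon W\to\mathbb Z_k$ in which vertices of equal color have the same neighbors in $U$. If $U$ is a single piece, there is also a coloring $\alpha\colon U\to\mathbb Z_k$ in which vertices of equal color have the same neighbors in $W$.*

*Proof.* The set $V_{z_{p+1}}$ contains $W$ and avoids $U$, so its classes give $\beta$. If $U$ is a single piece, it is the leaf set of a light child, and the classes of that child give $\alpha$. ∎

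### 4.2 A biased factorization tree

We define a binary tree $F$ of segments. Its root is the full string of the topmost heavy path. A segment $X$ is treated as follows.

- If $|X|=1$, then $X$ is a leaf.
- If $X$ is a single piece with $|X|>1$, it is the leaf set of a light child. We read it as the full string of the heavy path starting at that child and apply the next rule.
- If $X$ has several pieces, its children are an upper part $U$ and a lower part $W$. Here $U$ is the longest nonempty prefix with at most $|X|/4$ vertices. If there is no such prefix, $U$ is the first piece.

In the last case, $U$ and the first piece of $W$ together have more than $|X|/4$ vertices. Moreover, $U$ is a single piece or $|U|\le|X|/4$.

**Lemma 4.2.** *The tree $F$ has depth $O(\log n)$, with an absolute constant.*

*Proof.* Consider the steps on the path from the root to a vertex $u$.

At most $\log n+1$ steps arrive at a single piece, since each such piece is $\{u\}$ or belongs to a different light child above $u$. Every other step into an upper part divides the size by at least four. There are at most $\frac12\log n$ of these.

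The remaining steps go into lower parts with several pieces, and they form $O(\log n)$ maximal runs. Two consecutive steps of a run, starting from $X$, remove both $U$ and the first piece of $W$. They therefore multiply the size by less than $3/4$. So the runs have total length $O(\log n)$. ∎

### 4.3 Constructing the labels

Let $X$ be an inner node of $F$ with upper part $U$ and lower part $W$. Put
$$q=\min\Big\{k,\ \Big\lceil\frac k2\log\frac{|X|}{|U|}\Big\rceil\Big\}.$$
Take $\alpha$ and $\beta$ from Lemma 4.1. If $U$ is not a single piece, then $|U|\le|X|/4$ and hence $q=k$. In that case we set $\alpha=0$.

Every vertex of $X$ receives a *record* for $X$. The record contains the side of the vertex, its color, the number $q$, and the following *share*.

- For $i=0,\dots,q-1$, a vertex $u\in U$ stores whether it is adjacent to the vertices of $W$ with color $\alpha(u)+i$.
- For $i=q,\dots,k-1$, a vertex $w\in W$ stores whether it is adjacent to the vertices of $U$ with color $\beta(w)-i$.

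Bits for unused colors are zero. The second share is nonempty only if $U$ is a single piece, so all bits are well defined. The label of a vertex lists its records from the root of $F$ downwards.

*Proof of the upper bound in Theorem 1.2.* Given the labels of two distinct vertices, the decoder finds the first record in which their sides differ. Let $u$ be the upper and $w$ the lower vertex, and let $i\in\{0,\dots,k-1\}$ represent $\beta(w)-\alpha(u)$. If $i<q$, their adjacency is stored in the share of $u$. Otherwise it is stored in the share of $w$.

It remains to bound the length. From $|U||W|\le|X|^2/4$ we get
$$\log\frac{|X|}{|U|}+\log\frac{|X|}{|W|}\ge2 .$$
Consequently
$$q\le\frac k2\log\frac{|X|}{|U|}+1,\qquad k-q\le\frac k2\log\frac{|X|}{|W|}.$$
Along a path of $F$, the logarithms sum to $\log n$. Each record takes $O(\log k)$ further bits, and its length can be read from its side and $q$. By Lemma 4.2, a label has at most $\frac k2\log n+O(\log k\log n)$ bits. ∎

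### 4.4 The matching lower bound

*Proof of the lower bound in Theorem 1.2.* The argument works for every $k\ge1$. Put $d=\lfloor\log(n/k)\rfloor$. We may assume $n=k2^d$, and we use the graphs of Example 1.1.

These graphs have module-width at most $k$. As a layout, take the complete binary tree and replace each leaf $x$ by any binary tree on the $k$ vertices $(\alpha,x)$. Below a node of the complete tree, vertices of equal color have the same outside neighbors. Below any other node there are at most $k$ vertices.

Choose all matrices independently and uniformly at random. For $t=1,\dots,d$, let $D_t$ consist of the matrices $M_y$ with $|y|=t-1$. Identify $(\alpha,x)$ with the number $\alpha2^d+x$, and put $b_t=2^{d-t}$.

A residue class $R$ modulo $b_t$ consists of the $k2^t$ vertices whose leaf ends in a fixed string $z$ of length $d-t$. It contains $(\alpha,y0z)$ and $(\beta,y1z)$ for all colors $\alpha,\beta$ and all $y$ of length $t-1$. Thus $G[R]$ determines $D_t$, and
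$$I(D_t;G[R]\mid D_{<t})=k^22^{t-1}=\frac k2\,|R| .$$
Lemma 3.1 gives length at least $kd/2$. ∎

*Proof of Corollary 1.3.* By (1), the upper bound applies to graphs of clique-width at most $k$, and the lower bound applies with $\lfloor k/2\rfloor$ colors. With three colors we obtain graphs of clique-width at most $6$ that force $|\Lambda|\ge(n/6)^{3/2}$. ∎

## 5 Graphs of bounded functionality

In Section 4, a level cost a constant number of bits. We now let every level hold random pointers, which cost $\Omega(\log n)$ bits. The difficulty is to keep the functionality bounded in all induced subgraphs. We achieve this by spacing the levels so that no vertex set sees many pointers.

**Theorem 5.1.** *Let $r\ge1$, $\kappa=25(r+1)^2$ and $K=21\kappa$. For all sufficiently large $g$ and $n=2^{2^{g+3}}$, every scheme for the $n$-vertex graphs of functionality at most $K^2+K+1$ has length at least $\frac12\binom gr\log n$.*

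This implies Theorem 1.4. Given a large number $n'$ of vertices, take the largest $g$ with $n\le n'$. Then $\log n>\frac12\log n'$ and $g>\log\log n'-4$.

### 5.1 The construction

Put $B=2^{2^g}$, so that $n=B^8$. Divide $V=\{0,\dots,n-1\}$ into intervals of length $B$, called *blocks*.

Let $a_1>\dots>a_L$ be the integers in $[1,2^g)$ that have at most $r$ ones in binary. Thus $L\ge\binom gr$. Put
$$b_t=2^{a_t},\qquad m_t=n/b_t .$$
Divide $V$ into $m_t$ intervals of length $b_t$, the *parts of level $t$*. Every part lies in one block, and any two parts are nested or disjoint. We will use that
$$\sum_t b_t\le B,\qquad \sum_t\frac1{b_t}\le1,\qquad m_t\ge B^7 .$$

Every part $P$ independently chooses a uniformly random *target* $\varphi(P)$ among the parts of its level. We call $(P,\varphi(P))$ a *link*. Let $D_t$ be the list of targets chosen on level $t$.

The links define an undirected multigraph on the blocks. A link is *dead* if it lies on a cycle of length at most four in this multigraph, where loops and pairs of parallel edges count as cycles. All other links are *live*.

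The graph $G$ is obtained by joining every vertex of $P$ to every vertex of $\varphi(P)$, for each live link. By construction:

> $(\ast)$ No live link has both parts in one block. Two blocks are joined by at most one live link. Two distinct blocks have at most one common neighboring block under live links.

### 5.2 Every set sees few links

A set $S\subseteq V$ *sees* a link if it meets both of its parts. We call the choice of targets *good* if at most $B^5$ links are dead and every $S\subseteq V$ sees at most $\kappa|S|$ links.

**Lemma 5.2.** *For sufficiently large $g$, the choice is good with probability at least $1/2$.*

The proof uses the following property of the numbers $a_t$.

**Claim 5.3.** *For every integer $\sigma\ge0$, the expression $\lfloor\log(\sigma-a_t)\rfloor$ takes at most $(r+1)^2$ values as $t$ ranges over the levels with $a_t<\sigma$.*

*Proof of Lemma 5.2.* Let $N=n/B$ be the number of blocks. At most $B$ links start in each block, and the target of a link lies in a uniformly random block. The expected number of cycles of length $\gamma$ is therefore at most
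$$N^\gamma(2B)^\gamma N^{-\gamma}=(2B)^\gamma .$$
So the expected number of dead links is at most $\sum_{\gamma\le4}\gamma(2B)^\gamma\le160B^4$. By Markov's inequality, it exceeds $B^5$ with probability at most $160/B$.

Now fix a power of two $s=n/2^\sigma$ and an integer $i\ge0$, and put $y=2^{2^i}$. Let $\mathcal T(s,i)$ be the set of levels with $2^i\le\sigma-a_t<2^{i+1}$. These are the levels with
$$y\le m_t/s<y^2 .$$
Suppose that $\mathcal T(s,i)$ is nonempty. We bound the probability that some set of at most $s$ vertices sees $12s$ or more links on these levels.

Such a set is contained in a union $Y$ of exactly $s$ parts of the finest level in $\mathcal T(s,i)$. There are at most $(ey^2)^s\le(2y)^{2s}$ choices for $Y$. Fix one of them. On each level $t\in\mathcal T(s,i)$, at most $s$ parts meet $Y$, and the target of each meets $Y$ with probability at most $s/m_t$. The numbers $m_t/s$ are distinct powers of two. Hence the number of links that $Y$ sees on these levels is a sum of independent indicators with mean $\mu\le2s/y$. It reaches $12s$ with probability at most
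$$\Big(\frac{e\mu}{12s}\Big)^{12s}\le(2y)^{-12s}.$$
A union bound over $Y$, $s$ and $i$ gives a total failure probability of at most
$$\sum_{s\ge1}\sum_{y\ge2}(2y)^{-10s}<\frac14 .$$

Assume that none of these failures occurs. Given a nonempty set $S$, let $s=n/2^\sigma$ be the least power of two with $s\ge|S|$. The levels with $a_t\ge\sigma$ have $m_t\le s$, so together they contain at most $2s$ links. By Claim 5.3, the remaining levels lie in at most $(r+1)^2$ of the sets $\mathcal T(s,i)$. Thus $S$ sees at most
$$\big(12(r+1)^2+2\big)s\le\kappa|S|$$
links. For $B\ge640$, both conditions hold with probability at least $1/2$. ∎

*Proof of Claim 5.3.* Let $a=a_t<\sigma$, and let $p$ be the highest binary position in which $a$ and $\sigma$ differ. In this position $\sigma$ has a one and $a$ has a zero. All higher ones of $\sigma$ are also ones of $a$. So $p$ is among the $r+1$ highest ones of $\sigma$.

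Since $a$ has at most $r$ ones,
$$2^{p-r}\le2^p-(a\bmod2^p)\le\sigma-a<2^{p+1}.$$
This leaves at most $r+1$ values of $\lfloor\log(\sigma-a)\rfloor$ for each choice of $p$. ∎

### 5.3 Bounding the functionality

**Lemma 5.4.** *If the choice of targets is good, then $G$ has functionality at most $K^2+K+1$.*

We need some notation. Fix $S\subseteq V$ with $s=|S|\ge2$; the case of a single vertex is trivial. Throughout this subsection, neighborhoods are taken in $G[S]$.

Each live link seen by $S$ has two *ends*, one for each of its parts. Ends of different links count as different, even if they use the same part. There are at most $2\kappa s$ ends. For an end $x$, let $\bar x$ be the opposite end of its link. Let $S_x$ be the intersection of $S$ with the part of $x$. The sets $S_x$ are nonempty intervals of the ordered set $S$, and any two are nested or disjoint.

Call an end $x$ *definable* if there is a set $U_x\subseteq S$ with the following properties:

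- $|U_x|\le K+1$;
- $U_x$ avoids the block of $\bar x$;
- for $v\in S\setminus U_x$, membership of $v$ in $S_x$ is a Boolean function of the adjacencies of $v$ to the members of $U_x$.

**Claim 5.5.** *At most $3\kappa s/K$ ends are not definable.*

*Proof of Lemma 5.4.* List $S$ in increasing order and consider its $s-1\ge s/2$ pairs of consecutive vertices. An end $x$ *separates* such a pair if $S_x$ contains exactly one of its two vertices. Since $S_x$ is an interval, $x$ separates at most two pairs.

It follows that at most $4\kappa s/K$ pairs are separated by more than $K$ ends. By Claim 5.5, at most $6\kappa s/K$ pairs are separated by an end whose opposite is not definable. Since $10\kappa s/K<s/2$, some pair $u,u'$ belongs to neither group.

Suppose first that $u$ and $u'$ lie in the same block. By $(\ast)$, each other block is joined to it by at most one live link. Therefore
$$N(u)\mathbin{\triangle}N(u')=\bigcup_{x\text{ separates }u,u'}S_{\bar x}.$$
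None of the corresponding sets $U_{\bar x}$ contains $u$, because they avoid its block. So $u$ is a function of $u'$ and the vertices in these sets.

Suppose next that $u$ and $u'$ lie in different blocks. Then every end $x$ with $u\in S_x$ separates the pair, and
$$N(u)=\bigcup_{x:\,u\in S_x}S_{\bar x}.$$
So $u$ is a function of the vertices in the corresponding sets $U_{\bar x}$, which again avoid $u$.

In both cases we have used at most $1+K(K+1)$ vertices. ∎

*Proof of Claim 5.5.* For every end $x$, choose a vertex $\nu(x)\in S_{\bar x}$. We first show that distinct ends $x,y$ in the same block satisfy
$$N(\nu(x))\cap N(\nu(y))=S_x\cap S_y. \tag{2}$$
By $(\ast)$, the vertices $\nu(x)$ and $\nu(y)$ lie in different blocks, and all their common neighbors lie in the block of $x$ and $y$. In that block, their neighborhoods are exactly $S_x$ and $S_y$. This proves (2).

Order the ends by nondecreasing $|S_x|$, breaking ties arbitrarily. The *parent* of $x$ is the first later end $y$ with $S_x\subseteq S_y$. If there is none, $x$ is a *root*. Put
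$$Z_x=S_x\setminus\bigcup_{y\text{ child of }x}S_y .$$

For a vertex $v$, consider the ends $x$ with $v\in S_x$ in the chosen order. Their sets are nested, so each is the parent of the preceding one. Thus $v$ lies in $Z_x$ only for the first of these ends, and only the last can be a root. The sets $Z_x$ are therefore pairwise disjoint, and so are the sets $S_x$ of the roots.

Let $d_x$ be the number of children of $x$ plus $|Z_x|$. Then $\sum_xd_x\le2\kappa s+s$. There are two sufficient conditions for definability.

- **$|S_x|\le K$.** Take $U_x=S_x$ and the constant function zero.
- **$x$ has a parent $x'$ and $d_x\le K$.** Let $U_x$ consist of $Z_x$, the vertex $\nu(x')$, and the vertices $\nu(y)$ for the children $y$ of $x$. By (2), a vertex outside $U_x$ belongs to $S_x$ exactly if it is adjacent to $\nu(x')$ and to at least one $\nu(y)$.

In both cases $U_x$ avoids the block of $\bar x$. For $S_x$ and $Z_x$, this holds because they lie in the block of $x$. The vertices $\nu(x')$ and $\nu(y)$ are reached from that block by live links other than the link of $x$. By $(\ast)$, those links lead to other blocks.

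An end that is not definable is thus a root with $|S_x|>K$, or it has $d_x>K$. The number of such ends is at most
$$\frac sK+\frac{(2\kappa+1)s}K\le\frac{3\kappa s}K .$$
∎

### 5.4 The information on one level

*Proof of Theorem 5.1.* Condition the choice of targets on being good. By Lemma 5.4, all resulting graphs have functionality at most $K^2+K+1$. We apply Lemma 3.1 to this conditioned distribution.

By Lemma 5.2, conditioning increases the probability of any event by a factor of at most two. Hence
$$H(D_{\le t})\ge\sum_{i\le t}m_i\log m_i-1,\qquad H(D_{<t})\le\sum_{i<t}m_i\log m_i .$$
Subtracting gives
$$H(D_t\mid D_{<t})\ge m_t\log m_t-1\ge7m_t\log B-1. \tag{3}$$

Let $R$ be a residue class modulo $b_t$. It contains one representative of each part of level $t$, so $|R|=m_t$. The graph $G$ has at most $\sum_im_ib_i^2\le nB$ edges. The average degree of $G[R]$ is therefore at most $2nB/m_t\le2B^2$.

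If the link of a level-$t$ part $P$ is live, the representatives of $P$ and $\varphi(P)$ are adjacent. Given $G[R]$, we can thus specify $D_t$ in two steps. For every representative, we name either one of its neighbors in $G[R]$ or the symbol "dead". We then list the targets of the at most $B^5$ dead links. By the inequality of arithmetic and geometric means, the number of possible descriptions is at most
$$n^{B^5}\prod_{v\in R}\big(\deg_{G[R]}(v)+1\big)\le n^{B^5}(3B^2)^{m_t}.$$
It follows that
$$H(D_t\mid G[R],D_{<t})\le m_t\log(3B^2)+8B^5\log B. \tag{4}$$

Since $m_t\ge B^7$, the bounds (3) and (4) give, for sufficiently large $g$,
$$I(D_t;G[R]\mid D_{<t})\ge4m_t\log B=\tfrac12|R|\log n .$$
This holds on each of the $L\ge\binom gr$ levels. By Lemma 3.1, every scheme has length at least $\frac12\binom gr\log n$. ∎

## 6 Conclusion

We have measured adjacency labels by what they store on each level of a hierarchy. Heavy paths and biased factorization trees achieve the optimal leading term for module-width. The fact that the costs of levels add up gives lower bounds beyond counting. They rule out labels of $(1+o(1))\log n$ bits for bounded clique-width and twin-width, and they rule out implicit representations for bounded functionality.

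Several questions are left open. For clique-width $k$, our bounds place the coefficient of $\log n$ between roughly $k/4$ and $k/2$. For bounded functionality we have no matching upper bound, and we do not know whether polylogarithmic labels exist. Our argument also does not decide whether the more restrictive condition of bounded symmetric difference implies an implicit representation.
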